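\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sz}{\operatorname{size}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Symmetry and symmetry breaking in the blow up of a quasilinear reaction-diffusion equation with weighted linear reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the blow up of nonnegative, compactly supported solutions to
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u,\qquad x\in\real^N,\quad m>1,\quad\sigma>0,
$$
in any dimension and with no symmetry assumption. All nontrivial solutions blow up at the self-similar rate. For $\sigma$ small there is exactly one compactly supported self-similar profile; it is radial and it attracts \emph{every} solution. For every $\sigma\geq1$ the symmetry is broken: there are \emph{non-radial} self-similar profiles, whatever $m$ and $N$. For $\sigma$ large every solution blows up only at infinity, and in dimension $N\geq2$ there are profiles confined to \emph{cones of opening $O(1/\sigma)$}. Their sums are self-similar solutions which blow up along prescribed directions, and which in general have no symmetry at all.
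\end{abstract}

\section{Introduction}

The subject of this work is the Cauchy problem
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u\quad\text{in }\real^N\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
where $N\geq1$, $m>1$, $\sigma>0$, and $u_0\not\equiv0$ is nonnegative, continuous and compactly supported. A \emph{solution} is a nonnegative continuous function which satisfies \eqref{eq1} in the sense of distributions and has compact support in $\real^N\times[0,T']$ for each $T'<T$. We always take $T$ maximal.

Since the reaction is linear, a solution can only blow up by sending mass to infinity, where the weight is large. The scaling of the equation suggests the variables
\begin{equation}\label{SSV}
u(x,t)=(T-t)^{-\alpha}w(y,s),\quad y=x(T-t)^{\beta},\quad s=-\log(T-t),
\end{equation}
with $\alpha=(\sigma+2)/(\sigma(m-1))$ and $\beta=1/\sigma$, in which \eqref{eq1} reads
\begin{equation}\label{eqw}
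w_s=\Delta w^m+\beta y\cdot\nabla w+(|y|^\sigma-\alpha)w.
\end{equation}
Two effects compete here. Diffusion tends to make the solution round, while the weight favors any direction in which the solution is already ahead. We ask which of them decides the shape of the singularity.

\medskip

\noindent\textbf{Precedents.} Iagar and S\'anchez \cite{IS19} constructed even, compactly supported steady states of \eqref{eqw} for $N=1$. The corresponding self-similar solutions blow up everywhere when $\sigma$ is small, while for $\sigma$ large there are some which blow up only at infinity. They proposed these solutions as the patterns of general blow up. The analysis was extended to the reaction $|x|^\sigma u^p$, $1<p<m$, in \cite{IS21}, and to radial profiles in any dimension, for $1\leq p<m$, by Iagar, Latorre and S\'anchez \cite{ILS}.

The closest work on solutions that are not self-similar is due to Ferreira, Iagar and S\'anchez \cite{FIS}. For $1<p<m$ and radial data, they obtain the blow up rate and conditional results on the blow up set, and they list convergence to a profile as an open problem. All these papers rely on phase space analysis or on intersection comparison, as does much of the classical theory for $\sigma=0$ \cite[Chapter IV]{S4}. Both tools need a single space variable. To our knowledge, neither the blow up rate nor the blow up profile of non-radial solutions to \eqref{eq1} has been determined before, and no non-radial profile was known for $N\geq2$.

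Among related problems, the weight $|x|^\sigma$ is known to break the symmetry of ground states of the H\'enon equation \cite{SSW}. That argument compares energies, and we know of no energy for \eqref{eqw}. Stability of a radial blow up profile under small non-radial perturbations is studied in \cite{GKS} for a semilinear equation with a H\'enon-type term. Directions of blow up at infinity are studied in \cite{GU}, for data which do not decay.

\medskip

\noindent\textbf{Main results.} We use the following notion of profile. In the radial case it corresponds to the good profiles with interface of \cite{IS19,ILS}.

\begin{definition}\label{def1}
A \textbf{profile} is a nonnegative, continuous, compactly supported function $F\not\equiv0$ on $\real^N$ which is a stationary solution to \eqref{eqw} in the sense of distributions.
\end{definition}

Let $\rho(t)=\sup\{|x|:u(x,t)>0\}$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants depending only on $m$ and $N$.

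\begin{theorem}[Blow up rates]\label{th.rate}
Every solution to \eqref{eq1} has $T<\infty$ and satisfies, for $t$ close to $T$,
$$
\rho(t)^\sigma\asymp\frac{1+\sigma}{\sigma(T-t)},\qquad\|u(t)\|_\infty^{m-1}\asymp\frac{\rho(t)^{\sigma+2}}{(1+\sigma)^2}.
$$
\end{theorem}

Thus $\|u(t)\|_\infty$ is of order $(T-t)^{-\alpha}$. The constants depend neither on $u_0$ nor on $\sigma$, and this gives access to both ends of the range of $\sigma$. At the lower end, the expectation of \cite{IS19} holds for all data.

\begin{theorem}[Universal blow up profile for $\sigma$ small]\label{th.small}
There is $\sigma_0=\sigma_0(m,N)>0$ such that for $0<\sigma\leq\sigma_0$ there is exactly one profile $F$. It is radial, $F(0)>0$, and there is $\nu>0$ such that every solution to \eqref{eq1} satisfies
$$
\sup_{x\in\real^N}\big|(T-t)^\alpha u(x,t)-F(x(T-t)^\beta)\big|=O((T-t)^\nu)\quad\text{as }t\to T.
$$
In particular, $u(x,t)\sim F(0)(T-t)^{-\alpha}$ at every point $x$.
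\end{theorem}

This picture fails whenever the weight is convex. We say that $g$ is \emph{axially monotone} if $g(x)\geq g(\tilde x)$ whenever $|x|=|\tilde x|$ and $x_1\geq\tilde x_1$. Such a function depends only on $|x|$ and on the angle $\vartheta$ between $x$ and the positive $x_1$ axis, and it is nonincreasing in $\vartheta$. For $N=1$, radial means even.

\begin{theorem}[Symmetry breaking for $\sigma\geq1$]\label{th.break}
Let $m>1$, $N\geq1$ and $\sigma\geq1$.

(a) There is an axially monotone profile which is not radial.

(b) If $N=2$, then for each integer $1\leq k\leq\sigma$ there is a profile whose symmetry group is exactly the dihedral group of order $2k$.

(c) Assume that $u_0(x_1,x')\geq u_0(-x_1,x')$ for $x_1>0$, with strict inequality wherever the left hand side is positive. Then $w(\cdot,s)$ does not converge uniformly to a radial profile as $s\to\infty$.
\end{theorem}

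Part (c) covers all data supported in $\{x_1\geq0\}$, and the small perturbations $(1+\e x_1)u_0$ of any radial $u_0$. In particular, it applies to perturbations of the explicit solution found in \cite{IS19} for $\sigma=\sqrt{2(m+1)}$. Our last theorem shows how far from radial the blow up can be.

\begin{theorem}[Blow up at infinity and conical profiles for $\sigma$ large]\label{th.large}
There are $\sigma_1$ and $C$, depending only on $m$ and $N$, such that the following holds for $\sigma\geq\sigma_1$.

(a) Every solution blows up only at infinity. More precisely, there is $C_u<\infty$ such that
$$
u(x,t)^{m-1}\leq C_u+C\sigma^{-2}|x|^{\sigma+2}\quad\text{in }\real^N\times[0,T).
$$

(b) If $N\geq2$, every axially monotone profile which is not radial vanishes outside the cone $\{\vartheta\leq C/\sigma\}$.

(c) Let $N\geq2$ and let $\omega_1,\dots,\omega_J$ be unit vectors with mutual angles larger than $2C/\sigma$. There is a profile which vanishes outside the $J$ cones of half-angle $C/\sigma$ around these vectors and is nontrivial in each of them.
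\end{theorem}

\noindent\textbf{Remark.} For $N=1$ and large $\sigma$, one gets a non-even profile by keeping one half of an even profile from \cite{IS19} that vanishes at the origin. No such operation is possible for $N\geq2$, where the lateral boundary of a conical profile is a free boundary. In part (c) one can take $J$ of order $\sigma^{N-1}$ and move the vectors freely. The set of profiles therefore contains families whose dimension is of order $\sigma^{N-1}$, and a generic choice of $J\geq N+1$ vectors gives a profile with trivial symmetry group.

\medskip

\noindent\textbf{A comment about the notation.} We set
$$
\mu=m-1,\qquad a=\frac{\sigma+2}{\mu},\qquad\gamma=\alpha+N\beta,\qquad h=\frac1{1+\sigma}.
$$
Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $m$ and $N$ and may change from line to line. $B_R$ is the ball of radius $R$ centered at the origin.

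\medskip

\noindent\textbf{Organization of the paper.} Theorem \ref{th.rate} is proved in Section \ref{sec.rate} by means of explicit barriers. In Section \ref{sec.exist} we normalize solutions by their mass, which gives a semiflow on a convex set whose fixed points are the profiles. Section \ref{sec.small} shows that this semiflow contracts $L^1$ distances when $\sigma$ is small. In Section \ref{sec.break} we tilt the weight slightly, and an explicit eigenfunction of the adjoint linearized operator shows that the tilted profiles cannot approach a radial one. The same eigenfunction, in the limit $\sigma\to\infty$, produces the cones in Section \ref{sec.large}. Some open problems close the paper.

\section{Blow up rates}\label{sec.rate}

In this section and the next one we consider the more general equation
\begin{equation}\label{eqV}
u_t=\Delta u^m+V(x)u,\qquad\tfrac12|x|^\sigma\leq V(x)\leq2|x|^\sigma,
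\end{equation}
with $V$ homogeneous of degree $\sigma$ and smooth away from the origin. Its profiles are defined as before, with $V$ in place of $|y|^\sigma$. The equation is invariant under $u\mapsto\lambda^{-a}u(\lambda x,\lambda^{-\sigma}t)$, and the pressure $v=\frac m\mu u^\mu$ satisfies
\begin{equation}\label{eqv}
v_t=\mu v\Delta v+|\nabla v|^2+\mu Vv.
\end{equation}

As long as the support stays bounded, $V$ may be truncated. We can then use the standard theory of the porous medium equation with a Lipschitz source \cite{Va,DB,DF}:
\begin{itemize}
\item Solutions exist, are unique, obey the comparison principle, and are classical where positive. The $L^1$ distance between two solutions grows at most by the factor $e^{t\sup V}$.
\item For $t\geq t_0>0$, solutions are H\"older continuous, with exponent and constant depending only on $m$, $N$, $t_0$, $\sup u$ and $\sup V$. Equicontinuous data give solutions which are equicontinuous up to $t=0$.
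\end{itemize}
The homogeneity argument of B\'enilan and Crandall \cite{BC} also applies. For $\lambda>1$, the function $\lambda u(x,\lambda^\mu t)$ is a supersolution with larger data, whence
\begin{equation}\label{BC}
t\mapsto t^{1/\mu}u(x,t)\quad\text{is nondecreasing}.
\end{equation}
For a self-similar solution the initial time can be sent to $-\infty$, which gives $u_t\geq0$. Hence, for every profile $F$ and every unit vector $\omega$,
\begin{equation}\label{star}
r\mapsto r^{-a}F(r\omega)\quad\text{is nonincreasing}.
\end{equation}

\begin{lemma}[Speed of the interface]\label{lem.front}
Let $u$ solve $u_t=\Delta u^m+Vu$ on $[t_0,t_0+\theta]$, with a weight such that $0\leq V\leq L$ on the support. Assume that $\rho(t_0)\leq R$ and that $v\leq\e$ for $|x|\geq R$. Then
$$
\rho(t_0+\theta)\leq R+\sqrt{\e\theta}\,(1+e^{\mu L\theta}).
$$
\end{lemma}
\begin{proof}
Let $b(t)=\sqrt{\e/\theta}\,e^{\mu L(t-t_0)}$ and $\ell(t)=R+\sqrt{\e\theta}+\int_{t_0}^tb$. For each unit vector $\omega$, the pressure $b(t)(\ell(t)-x\cdot\omega)_+$ defines a solution with weight $L$, and it is at least $\e$ on $\{x\cdot\omega=R\}$. We compare in the half-space $\{x\cdot\omega>R\}$.
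\end{proof}

Height and support will be measured by a single number,
$$
\sz(g)=\min\{R:\supp g\subset\overline B_R,\ g^\mu\leq h^2R^{\sigma+2}\},\qquad S(t)=\max_{t'\leq t}\sz(u(t')).
$$
By Lemma \ref{lem.front}, $S$ is continuous, and the solution can be continued as long as $S$ is bounded. In the spirit of the doubling times of \cite{Hu}, which are also used in \cite{FIS}, let $t_j$ be the first time at which $S=e^{jh}S(0)$.

The \emph{zoom of $u$ at scale $R$} is
$$
\hat u(x,t)=(h^2R^{\sigma+2})^{-1/\mu}u(hRx,R^{-\sigma}t).
$$
It solves the equation with weight $\hat V(x)=V(hx)$. We mark its pressure, radius and times with hats. The inequality $\sz(u)\leq e^{jh}R$ becomes
$$
\hat\rho\leq R_j:=e^{jh}/h,\qquad\hat u\leq M_j:=e^{jah}.
$$
Notice that $1/\mu\leq ah\leq2/\mu$ and $\frac12e^{-|j|}\leq R_j-R_{j-1}\leq e^{|j|}$ for all $\sigma>0$.

\begin{proposition}\label{prop.double}
All the times $t_j$ exist, and $t_j-t_{j-1}\asymp S(t_j)^{-\sigma}$ for $j\geq3$. If $t\geq t_2$, the zoom of $u(t)$ at scale $S(t)$ has H\"older norm at most $C$ and is at least $c$ on some ball of radius $c$. Moreover, $\rho(t)\geq e^{-Ch}S(t)$.
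\end{proposition}
\begin{proof}
\textbf{Step 1. Lower bound for the times.} Zoom at scale $S(t_j)$, $j\geq1$. Up to time $\hat t_j$ we have $\hat u\leq1$, and $\hat V\leq2$ on the support. In a time $\theta\leq1$, the maximum grows at most by the factor $e^{2\theta}$ and the radius at most by $C\sqrt\theta$. Hence $\hat t_j-\hat t_{j-1}\geq c_1$ for some $c_1(m,N)>0$.

\step{Step 2. A confined solution was small in the past.} Assume that a zoom satisfies $\hat u\leq1$ and $\hat\rho\leq R_0$ on $[0,t^*]$. We claim that, for each integer $L\geq1$,
\begin{equation}\label{past}
\hat v(x_0,t)\leq C_Le^{-c_L(t^*-t)}\qquad\text{for }|x_0|\geq R_{-L},\quad c_1\leq t\leq t^*,
\end{equation}
with constants depending only on $m$, $N$ and $L$. Let $\delta=e^{-L}/2$. Within distance $\delta$ of $\{|x|\geq R_{-L}\}$ we have $\hat V\geq\kappa:=e^{-L-1}/2$. With $b=\mu\kappa/(2N\mu+4)$, the cap
$$
b\,(\ell(t)^2-|x-x_0|^2)_+,\qquad\ell'=2b\ell,
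$$
is the pressure of a solution with constant weight $\kappa$. It is therefore a subsolution while $\ell\leq\delta$.

By H\"older continuity, $\hat v(\cdot,t)$ lies above such a cap of radius $\ell_0=c_L\hat v(x_0,t)^C\leq\delta$. The radius reaches $\delta$ after a time $\log(\delta/\ell_0)/(2b)$. A cap of radius $\delta$ lies above the cap of radius $\delta/2$ whose center is moved outwards by $\delta/2$, and the latter regains radius $\delta$ after a time $\log2/(2b)$. Since $R_0-R_{-L}\leq L$, the cap leaves $B_{R_0}$ after a number of repetitions depending only on $L$. Thus $t^*-t\leq C_L+\log(\delta/\ell_0)/(2b)$, which is \eqref{past}.

If $S$ were bounded, then $T=\infty$. Letting $t^*\to\infty$ and then $L\to\infty$ in \eqref{past}, we would find that $u$ vanishes for large times, although its mass increases. So all the $t_j$ exist, and $t_j\to T$.

\step{Step 3. Upper bound for the times.} Let $j\geq3$, zoom at scale $S(t_j)$, and set $\Lambda=\hat t_j-\hat t_{j-1}$. Fix $L=L(m)\geq2$ such that $M_{-2}^m+2e^{-L}<M_{-1}^m$. Step 1 gives $\hat t_{j-2}\geq c_1$, so \eqref{past} holds on $I=[\hat t_{j-2},\hat t_{j-1}]$ with $t^*=\hat t_j$.

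Suppose that $\Lambda$ is large. We apply Lemma \ref{lem.front} on consecutive subintervals of $I$ of unit length (the last may be shorter) and sum a geometric series, to find
$$
\hat\rho(\hat t_{j-1})\leq R_{-2}+Ce^{-c\Lambda}<R_{-1}.
$$
Also $\hat u\leq M_{-2}$ outside $B_{R_{-L}}$ during $I$. Inside this ball, define $Z$ by
$$
Z^m=M_{-2}^m+2\big(e^{-Lh(\sigma+2)}-|hx|^{\sigma+2}\big).
$$
Then $M_{-2}\leq Z<M_{-1}<1$ and $\Delta Z^m\leq-2|hx|^\sigma\leq-\hat VZ$, so $\hat u\leq Z$ there during $I$. It follows that $S(t_{j-1})<e^{-h}S(t_j)$, which is false. Hence $\Lambda\leq C$.

\step{Step 4. Nondegeneracy.} Let $t\in[t_{j-1},t_j)$ with $j\geq3$, and zoom at scale $S(t)$. The H\"older bound holds because $\hat t\geq c_1$. We have $\hat t_{j+1}-\hat t\leq C$, and during this time $\hat u\leq C$ and $\hat V\leq C$ on the support. At time $\hat t_{j+1}$,
\begin{equation}\label{alt}
\text{either}\quad\hat\rho\geq R_1\quad\text{or}\quad\|\hat u\|_\infty\geq M_1.
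\end{equation}
By Lemma \ref{lem.front} and the maximum principle, both alternatives fail if $\|\hat u(\hat t)\|_\infty$ is too small. So $\hat u(\hat t)\geq c$ on a ball of radius $c$, and $\rho(t)\geq chS(t)$. This proves the last assertion when $\sigma\leq1$.

Let $\sigma\geq1$ and suppose that $\hat\rho(\hat t)\leq R_0-L'$. Up to time $\hat t_{j+1}$ the support then stays in $B_{R_0-L'+C}$, where $\hat V\leq2e^{-(L'-C)/2}$, and \eqref{alt} fails if $L'=L'(m,N)$ is large. Therefore $\rho(t)/S(t)\geq\max\{ch,1-L'h\}\geq e^{-Ch}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.rate}]
For $t\geq t_2$, Proposition \ref{prop.double} gives
$$
T-t\asymp S(t)^{-\sigma}\sum_{j\geq0}e^{-jh\sigma}\asymp\frac{S(t)^{-\sigma}}{h\sigma}.
$$
It also gives $\|u\|_\infty^\mu\asymp h^2S^{\sigma+2}$, $\rho^\sigma\asymp S^\sigma$ and $\rho^{\sigma+2}\asymp S^{\sigma+2}$.
\end{proof}

For $\sigma\geq1$ we shall work with $G=\sigma^{2/\mu}w$ and its pressure $P=\frac m\mu G^\mu$. We have proved that, for large $s$ and some $C_0=C_0(m,N)\geq1$,
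\begin{equation}\label{unif}
c\leq\|P(s)\|_\infty\leq C_0,\qquad\supp G(s)\subset\{|y|^\sigma\leq C_0\},
\end{equation}
and that $G$ is H\"older continuous in the variable $\sigma y$, with norm at most $C$. These bounds hold in particular for all profiles of \eqref{eqV}.

\section{The normalized flow. Existence of profiles}\label{sec.exist}

Let $\mathcal X$ be the set of nonnegative, continuous, compactly supported functions with integral one. For $R>0$, the set $\mathcal X_R=\{g\in\mathcal X:\sz(g)\leq R\}$ is closed and convex in $C_0(\real^N)$.

Let $u$ solve \eqref{eqV} with data $g\in\mathcal X$. Its mass $\mathcal M(t)$ satisfies $\mathcal M'=\int Vu>0$, and $\mathcal M\geq ch^{N+2/\mu}S^{a+N}$ for $t\geq t_2$ by Proposition \ref{prop.double}. For $\tau\geq0$ we can thus define $t(\tau)$ by $\mathcal M(t(\tau))=e^\tau$, and set
$$
\Phi_\tau g=\lambda^{-a}u(\lambda\,\cdot,t(\tau)),\qquad\lambda=e^{\tau/(a+N)}.
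$$
By scaling, $(\Phi_\tau)$ is a semigroup on $\mathcal X$. Distinguishing the cases $t(\tau)\geq t_2$ and $t(\tau)<t_2$, we get
\begin{equation}\label{absorb}
\sz(\Phi_\tau g)\leq\max\{K,\ e^2\lambda^{-1}\sz(g)\},
\end{equation}
where $K$ depends only on $m$, $N$ and an upper bound for $\sigma$.

For $g\in\mathcal X_R$ and bounded $\tau$, a single truncation of $V$ therefore suffices. Since $\mathcal M$ is strictly increasing, the facts recalled in Section \ref{sec.rate} show that $(\tau,g)\mapsto\Phi_\tau g$ is continuous on $[0,\infty)\times\mathcal X_R$. For $\tau>0$, the time $t(\tau)$ is bounded from below on $\mathcal X_R$, so $\Phi_\tau(\mathcal X_R)$ is precompact. Finally, the identity $\mathcal M'=\int Vu$ reads
\begin{equation}\label{lam}
\frac d{dt}\lambda^{-\sigma}=-\frac1\gamma\int V\,\Phi_\tau g.
\end{equation}
If $g$ is fixed by all the $\Phi_\tau$, then $\lambda^{-\sigma}=(T-t)/T$ with $T=\gamma/\int Vg$, and $T^\alpha g(T^{-\beta}y)$ is a profile.

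Obtaining profiles as stationary points of a rescaled flow is a known strategy, see for instance \cite{EMR}. We use the following theorem of Horn \cite{Ho}.

\medskip

\noindent\emph{Let $E_0\subset E_1\subset E_2$ be nonempty convex subsets of a Banach space $E$, with $E_0$, $E_2$ compact and $E_1$ open in $E_2$. Let $\Psi:E_2\to E$ be continuous. If $\Psi^j(E_1)\subset E_2$ for all $j\geq1$ and $\Psi^j(E_1)\subset E_0$ for all large $j$, then $\Psi$ has a fixed point in $E_0$.}

\begin{proposition}\label{prop.exist}
Let $\mathcal K$ be a convex cone of nonnegative functions which meets $\mathcal X$, is closed under uniform limits, and is invariant under dilations and under the evolution \eqref{eqV}. Then $\mathcal K$ contains a profile of \eqref{eqV}.
\end{proposition}
\begin{proof}
Fix $\tau>0$ and set
$$
R=2e^2K,\quad Y=\mathcal X_R\cap\mathcal K,\quad E_2=Y\cap\overline{\rm conv}\,\Phi_\tau(Y),\quad E_0=E_2\cap\mathcal X_K.
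$$
The sets $E_0$, $E_2$ are compact and convex. By \eqref{absorb}, there is $j_0$ such that $\Phi_{j\tau}(Y)\subset E_0$ for $j\geq j_0$.

Fix $1\leq j<j_0$ and let $g_n\in Y$ converge to $g\in E_0$. We claim that $\Phi_{j\tau}g_n\in Y$ for large $n$. The whole orbit of $g$ lies in $\mathcal X_{R/2}$, so only the supports need attention. Let $\lambda=e^{j\tau/(a+N)}$ and $R'=\max\{R,3\lambda R/4\}<\lambda R$. The solution with data $g$ vanishes outside $B_{R'}$ up to a time slightly larger than $t(j\tau)$. The solutions with data $g_n$ converge to it uniformly, so by Lemma \ref{lem.front} they are supported in $B_{R'+o(1)}$. This proves the claim.

By compactness, Horn's theorem applies to $\Phi_\tau$ with $E_1=\{g\in E_2:\operatorname{dist}(g,E_0)<\delta\}$ and $\delta$ small. Taking $\tau=2^{-n}$, we obtain fixed points $g^{(n)}\in\mathcal X_K\cap\mathcal K$. They belong to the precompact set $\Phi_1(\mathcal X_K)$. A limit point is fixed by $\Phi_\tau$ for all dyadic $\tau$, and hence for all $\tau$.
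\end{proof}

\section{Blow up profiles for $\sigma>0$ small}\label{sec.small}

Here $V=|x|^\sigma$ and $\sigma\leq1$, so that $K=K(m,N)$. We write $o(1)$ for quantities which tend to zero as $\sigma\to0$, uniformly with respect to the data under consideration.

Let $\mathcal A_0$ be the set of all $\Phi_\tau g$ with $g\in\mathcal X$ and $t(\tau)\geq t_2$. It is forward invariant, and every orbit enters it. By Proposition \ref{prop.double}, its elements belong to $\mathcal X_K$, have H\"older norm at most $C$, and are at least $c$ on some ball of radius $c$.

A solution with data in $\mathcal A_0$ lies above a translate of a fixed Barenblatt solution to $u_t=\Delta u^m$. Hence there is $\theta=\theta(m,N)\geq5$ such that, as long as $u$ exists,
\begin{equation}\label{cover}
u\geq c\quad\text{in }B_{3K}\times[\theta-4,\theta+1].
\end{equation}
Lemma \ref{lem.front} with $L=2$ provides $R=R(m,N)\geq3K+2$ such that, if $R^\sigma\leq2$, the solution exists on $[0,\theta+1]$, is bounded by $C$, and is supported in $B_{R-1}$. Since $V\to1$ in $L^1(B_R)$, we have $\mathcal M'=\mathcal M+o(1)$, and so $t(\theta)=\theta+o(1)$.

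The set $\mathcal A=\Phi_\theta(\mathcal A_0)\subset\mathcal A_0$ is again forward invariant and absorbs every orbit. By \eqref{cover} its elements are at least $c$ on $B_c$. Another Barenblatt solution shows that, for data in $\mathcal A$,
\begin{equation}\label{center}
u\geq c\quad\text{in }B_c\times[0,\theta+1].
\end{equation}

The next proof follows the idea of Doeblin's condition for Markov chains. Once the support has moved well beyond $B_K$, a fixed fraction of any mass that started in $B_K$ has been mixed by a nondegenerate diffusion.

\begin{proposition}\label{prop.contr}
There are $\sigma_0>0$ and $\kappa<1$, depending only on $m$ and $N$, such that for $\sigma\leq\sigma_0$,
$$
\|\Phi_\theta g_1-\Phi_\theta g_2\|_1\leq\kappa\|g_1-g_2\|_1\qquad\text{for all }g_1,g_2\in\mathcal A.
$$
\end{proposition}
\begin{proof}
\textbf{Step 1. Duality.} Let $u_i$ be the solution with data $g_i$, let $\theta_i=\theta+o(1)$ be the time at which its mass is $e^\theta$, and set $D=\|g_1-g_2\|_1$. Let $u_i^\e\geq u_i$ solve the Neumann problem in $B_R$ with data $g_i+\e$. These functions are positive and H\"older continuous, and $u_i^\e(t)\to u_i(t)$ in $L^1$ as $\e\to0$. Write $(u_1^\e)^m-(u_2^\e)^m=A(u_1^\e-u_2^\e)$. Then $0<A\leq C$, and $A\geq c$ on the cylinders in \eqref{cover} and \eqref{center}.

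For $\psi$ smooth, constant near $\partial B_R$ and with $0\leq\psi\leq1$, let $\phi^\psi\geq0$ solve
$$
\phi_t+A\Delta\phi+V\phi=0\ \text{ in }B_R\times(0,\theta_1),\qquad\partial_n\phi=0\ \text{ on }\partial B_R,\qquad\phi(\theta_1)=\psi.
$$
Since $g_1-g_2$ has mean zero and is supported in $\overline B_K$,
\begin{equation}\label{dual}
\Big|\int(u_1^\e-u_2^\e)(\theta_1)\,\psi\Big|=\Big|\int(g_1-g_2)\,\phi^\psi(0)\Big|\leq\frac D2\osc_{B_K}\phi^\psi(0).
\end{equation}
The maximum principle gives $1\leq\phi^1\leq(1+o(1))e^{\theta_1-t}$. All the estimates below are uniform in $\e$.

\step{Step 2. Mixing.} As $\phi^\psi+\phi^{1-\psi}=\phi^1$, one of the two summands, say $\phi$, is at least $1/2$ at the point $(0,\theta-2)$. The Harnack inequality of Krylov and Safonov \cite{KS}, applied backwards in time in the cylinder \eqref{cover}, gives $\phi(\cdot,\theta-3)\geq c$ on $B_{2K}$.

Let $\chi=(4K^2-|x|^2)^2$. Then $\Delta\chi\geq-C\chi$ in $B_{2K}$, so $(\partial_t+A\Delta)(e^{C't}\chi)\geq0$ for a suitable $C'$. Only the bounds $0\leq A\leq C$ are used here. Comparison in $B_{2K}\times(0,\theta-3)$ yields $\phi(\cdot,0)\geq c$ on $B_K$. Whichever summand $\phi$ is, we conclude that
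\begin{equation}\label{osc1}
\osc_{B_K}\phi^\psi(0)\leq e^\theta-c+o(1).
\end{equation}

\step{Step 3. The masses stay almost equal.} The function $\tilde\phi=e^{t-\theta_1}\phi^1\leq1+o(1)$ satisfies, for any fixed small $r>0$,
$$
\tilde\phi_t+A\Delta\tilde\phi=(1-V)\tilde\phi\leq2\cdot\mathbf 1_{B_r}+o(1).
$$
Let $\chi_r$ be $Cr\sqrt{r^2+|x|^2}$ times a fixed cut-off function which equals one on $B_1$ and is supported in $B_2$. By \eqref{center}, the constant can be chosen so that $A\Delta\chi_r\geq2\cdot\mathbf 1_{B_r}-C'r$ and $0\leq\chi_r\leq C'r$. The maximum principle for $\tilde\phi-\chi_r$ gives $\tilde\phi\geq1-Cr-o(1)$. Since $r$ is arbitrary,
\begin{equation}\label{osc2}
\osc_{B_K}\phi^1(0)=o(1).
\end{equation}

\step{Step 4. End of the proof.} We insert \eqref{osc1} and \eqref{osc2} in \eqref{dual} and let $\e\to0$. Letting $\psi$ approach the indicator functions of $\{u_1>u_2\}$ and $\{u_1<u_2\}$, we obtain
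$$
\|u_1(\theta_1)-u_2(\theta_1)\|_1\leq(e^\theta-c+o(1))D,\qquad|\mathcal M_1(\theta_1)-\mathcal M_2(\theta_1)|=o(1)D.
$$
As $\mathcal M_2'\geq1/2$, the second estimate gives $|\theta_1-\theta_2|=o(1)D$. By \eqref{BC}, for $1\leq t<t'\leq\theta+1$,
$$
\|u_2(t')-u_2(t)\|_1\leq\mathcal M_2(t')-\mathcal M_2(t)+2\big(1-(t/t')^{1/\mu}\big)\mathcal M_2(t)\leq C(t'-t).
$$
Hence
$$
\|\Phi_\theta g_1-\Phi_\theta g_2\|_1=e^{-\theta}\|u_1(\theta_1)-u_2(\theta_2)\|_1\leq(1-ce^{-\theta}+o(1))D.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}]
The sets $\Phi_\tau(\mathcal A)$ decrease with $\tau$, and by Proposition \ref{prop.contr} their $L^1$ diameter is at most $Ce^{-c\tau}$. By the H\"older bound, the same holds in $L^\infty$ with other constants. So there is $g_*\in\mathcal X_K$ such that $\|\Phi_\tau g-g_*\|_\infty=O(e^{-c\tau})$ for every $g\in\mathcal X$.

By continuity, $g_*$ is fixed by all the $\Phi_\tau$. It is H\"older continuous and positive at the origin, and it is radial because $g$ can be taken radial. Let $T_*=\gamma/\int Vg_*$ and let $F(y)=T_*^\alpha g_*(T_*^{-\beta}y)$ be the associated profile.

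By scaling, it is enough to consider data $g\in\mathcal X$. Integrating \eqref{lam} over $(t,T)$ gives
$$
q:=(T-t)\lambda^\sigma=T_*+O(e^{-c\tau}).
$$
In particular, $e^{-\tau}$ is comparable to a positive power of $T-t$. Since $w(y,s)=q^\alpha(\Phi_\tau g)(q^{-\beta}y)$, the stated convergence follows. Applied to a self-similar solution, it shows that every profile equals $F$.
\end{proof}

\section{Blow up profiles for $\sigma\geq1$. Symmetry breaking}\label{sec.break}

In terms of $G=\sigma^{2/\mu}w$, equation \eqref{eqw} becomes
$$
G_s=\mathcal N(G):=\beta^2\Delta G^m+\beta y\cdot\nabla G+(|y|^\sigma-\alpha)G.
$$
We also call $G$ a profile when $w$ is one. In the variable $z=\sigma\log|y|$, a radial profile $G=f(z)$ solves
\begin{equation}\label{ODE}
\mathcal D_0f^m+f'+(e^z-\alpha)f=0,\qquad\mathcal D_k:=e^{-2\beta z}\big(\partial_z^2+(N+2k-2)\beta\partial_z\big).
\end{equation}
By \eqref{star}, and by integrating $\mathcal N(G)=0$ over $\real^N$, it also satisfies
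\begin{equation}\label{side}
\{f>0\}=(-\infty,\eta),\qquad(e^{-\alpha z}f)'\leq0,\qquad\int e^{N\beta z}(e^z-\gamma)f\,dz=0
\end{equation}
for some $\eta\in\real$. Since $\alpha=(1+2\beta)/\mu$, these relations make sense for $\beta=0$ as well. We include that case for use in Section \ref{sec.large}.

\begin{lemma}[An adjoint subsolution]\label{lem.adj}
Let $\beta\geq0$ and let $k\geq1$ be an integer with $k\beta\leq1$. Let $f\geq0$ be a bounded continuous weak solution to \eqref{ODE} on $\real$ satisfying \eqref{side}. If $\beta=0$, assume also that $f^\mu=O(e^z)$. Set $A=mf^\mu$. Then there is $\psi\in C^\infty(\real)$, negative near $-\infty$ and with $\psi(\eta)>0$, such that
$$
\mathcal L\psi:=A\mathcal D_k\psi-\psi'+(e^z-\gamma-k\beta)\psi>0\quad\text{on }\real.
$$
\end{lemma}
\begin{proof}
\textbf{Step 1. The interface.} Let $p=A/\mu$. Integration of \eqref{ODE} gives
\begin{equation}\label{flux}
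e^{(N-2)\beta z}(f^m)'+e^{N\beta z}f=\int_z^\eta e^{N\beta x}(e^x-\gamma)f(x)\,dx.
\end{equation}
Dividing by $f$ and using \eqref{side}, we get $p'=-b+O(\eta-z)$, where $b=e^{2\beta\eta}$. As in \cite[Lemma 2.2]{IS19}, we pass to an autonomous system. The curve $(z,p,q)$ with $q=p'$ is an orbit of
$$
\dot z=\mu p,\quad\dot p=\mu pq,\quad\dot q=-q(q+e^{2\beta z})-\mu p\big[(N-2)\beta q+e^{2\beta z}(e^z-\alpha)\big].
$$
It converges exponentially fast to the critical point $(\eta,0,-b)$, whose eigenvalues are $0$, $-\mu b$ and $b$. So it lies on the stable manifold, which is an analytic curve whose tangent has nonzero $z$ component. Hence $p$ extends analytically across $\eta$, with a simple zero there.

\step{Step 2. An increasing adjoint eigenfunction.} The function $\Theta=\alpha f-f'\geq0$ corresponds to a shift of the blow up time. Applying $\alpha+1-\partial_z$ to \eqref{ODE} and using $\alpha+1+2\beta=m\alpha$, we find
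$$
\mathcal D_0(A\Theta)+\Theta'+(e^z-\alpha-1)\Theta=0\quad\text{in }(-\infty,\eta).
$$
As $\Theta\not\equiv0$, uniqueness for this linear equation gives $\Theta>0$. Define
$$
J=e^{(N-2)\beta z}(A\Theta)'+e^{N\beta z}\Theta,\qquad B'=\frac{e^{2\beta z}}A,\qquad\phi=e^BA\Theta.
$$
Then $J'=e^{N\beta z}(\gamma+1-e^z)\Theta$ and $\phi'=e^{B-(N-2)\beta z}J$. Consequently,
\begin{equation}\label{eig}
A\mathcal D_0\phi-\phi'+(e^z-\gamma)\phi=\phi.
\end{equation}
By Step 1, $e^{-B}$ and $f$ are both equal to $(\eta-z)^{1/\mu}$ times a function that is positive and analytic near $\eta$. Thus $\phi=e^Bf\,(\alpha\mu p-p')$ is positive and analytic near $\eta$, and $J(\eta^-)=0$.

Integration by parts gives $\int e^{lz}\Theta=(\alpha+l)\int e^{lz}f$ for $l=N\beta$ and $l=N\beta+1$. By \eqref{side},
$$
\int_{-\infty}^\eta J'=(\gamma+1)\int e^{N\beta z}(\gamma-e^z)f=0.
$$
So $J$ vanishes at both ends of $(-\infty,\eta)$, while $J'$ changes sign only once, from positive to negative. Therefore $J>0$ and $\phi'>0$. From \eqref{eig} we obtain
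\begin{equation}\label{key}
\mathcal L\phi=(1-k\beta)\phi+2k\beta e^{-2\beta z}A\phi'>0\quad\text{in }(-\infty,\eta).
\end{equation}

\step{Step 3. Corrections at the two ends.} Take $\chi\in C_c^\infty(\real)$ with $\chi(\eta)=0$ and $\chi'(\eta)=1$, so that $\mathcal L\chi(\eta)=-1$. For small $\delta>0$ we have $\mathcal L(\phi-\delta\chi)>0$ on $(-\infty,\eta]$.

Let $l=\beta$ if $\beta>0$, and $l=\alpha/2$ if $\beta=0$. In the first case $\mathcal D_ke^{-lz}\leq0$ because $N+2k\geq3$, and in the second case $A\to0$ at $-\infty$. In both cases $\mathcal Le^{-lz}<0$ near $-\infty$. Hence, for small $\delta'>0$, the function
$$
\psi=\phi-\delta\chi-\delta'e^{-lz}
$$
satisfies $\psi(\eta)>0$ and $\mathcal L\psi>0$ on $(-\infty,\eta]$. It is negative near $-\infty$ since $\phi$ is bounded.

The same formula defines $\psi$ slightly beyond $\eta$, with $\mathcal L\psi>0$ by continuity. For $z>\eta$ we have $A=0$, so $\mathcal L$ is of first order. We extend $\mathcal L\psi$ as a smooth positive function on $(\eta,\infty)$ and solve the resulting linear equation for $\psi$.
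\end{proof}

From now on, $H$ is either $y_1$ (with $k=1$ and any $N$) or $\operatorname{Re}(y_1+iy_2)^k$ (with $N=2$). It is a harmonic polynomial of degree $k$. Let $y\mapsto y^*$ be a reflection which changes the sign of $H$, and write $G^*(y)=G(y^*)$.

\begin{lemma}[Radial profiles are repelling]\label{lem.repel}
Let $k\leq\sigma$, let $f$ be a radial profile, and let $\psi$ be given by Lemma \ref{lem.adj}. There is $\delta>0$ with the following property. If $G\geq0$ is continuous, supported in $\{|y|^\sigma\leq C_0\}$, and satisfies $\|G-f\|_\infty\leq\delta$ and $G\geq G^*$ on $\{H>0\}$, then
$$
\langle\mathcal N(G),H\psi_+\rangle\geq\delta\int GH\psi_+\geq0.
$$
\end{lemma}
\begin{proof}
The function $H\psi_+$ is locally Lipschitz and vanishes near the origin, and $\beta^2\Delta(H\psi_+)=H\mathcal D_k\psi_+$ is a measure. Since $G$ is continuous, $H\psi_+$ is an admissible test function by mollification. Moreover, $\mathcal D_k\psi_+\geq\mathbf 1_{\{\psi>0\}}\mathcal D_k\psi$.

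Write $G^m-(G^*)^m=\tilde A(G-G^*)$, where $\tilde A\geq0$ is uniformly close to $A$ when $\delta$ is small. Reflecting the integral over $\{H<0\}$, we get
$$
\langle\mathcal N(G),H\psi_+\rangle\geq\int_{\{H>0,\ \psi>0\}}H\,(G-G^*)\big[\mathcal L\psi+(\tilde A-A)\mathcal D_k\psi\big].
$$
Only a compact range of $z$ contributes, so the bracket is at least $\delta\psi$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.break}]
\textbf{Step 1. An invariant cone.} Let $k\leq\sigma$. Let $\mathcal K$ consist of the continuous $g\geq0$ such that $g(x)\geq g(\tilde x)$ whenever $|x|=|\tilde x|$ and $H(x)\geq H(\tilde x)$. For $0<\e\leq1/2$, consider the tilted weight
$$
V_\e(x)=|x|^\sigma\big(1+\e H(x/|x|)\big),
$$
which satisfies \eqref{eqV} and belongs to $\mathcal K$. We claim that the evolution with weight $V_\e$ preserves $\mathcal K$.

If $H=x_1$, then $g\in\mathcal K$ means that, for each unit vector $\omega$ with nonnegative first component, $g$ dominates its mirror image in the half-space $\{x\cdot\omega>0\}$. As $V_\e\in\mathcal K$, the mirror image of a solution is a subsolution in that half-space, with the same boundary values. The claim follows by comparison.

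If $H=r^k\cos k\varphi$ in polar coordinates, the solution is even and $2\pi/k$-periodic in $\varphi$ by uniqueness. For $0<\varphi_0<\pi/k$ we have
$$
\cos k\varphi-\cos k(2\varphi_0-\varphi)=2\sin k\varphi_0\,\sin k(\varphi_0-\varphi)\geq0
$$
in the sector $\varphi_0-\pi/k<\varphi<\varphi_0$. The functions $u(r,\varphi,t)$ and $u(r,2\varphi_0-\varphi,t)$ agree on both sides of this sector, so the first dominates the second inside it. Thus $u$ remains nonincreasing in $\varphi\in[0,\pi/k]$.

\step{Step 2. Proof of (a) and (b).} Proposition \ref{prop.exist} provides a profile $G_\e\in\mathcal K$ for the weight $V_\e$. By \eqref{unif} and the H\"older bound, $G_\e$ converges uniformly, along a sequence $\e\to0$, to a profile $G\in\mathcal K$ for the weight $|y|^\sigma$.

Suppose that $G$ is radial, and take $\psi$ as in Lemma \ref{lem.repel}. Testing the equation of $G_\e$ with $H\psi_+$ gives
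$$
0=\langle\mathcal N(G_\e),H\psi_+\rangle+\e\int|y|^{\sigma-k}H^2G_\e\psi_+.
$$
For small $\e$ in the sequence, the first term is nonnegative by Lemma \ref{lem.repel}. The second is positive, since $G\psi>0$ just inside the interface of $G$. This contradiction shows that $G$ is not radial, and (a) follows.

In the setting of (b), there is a circle on which $G$ is not constant. On it, $G$ attains its maximum exactly on $k$ disjoint arcs (possibly points) centered at the multiples of $2\pi/k$. Any symmetry of $G$ permutes these arcs, so it belongs to the dihedral group of order $2k$.

\step{Step 3. Proof of (c).} Take $H=y_1$. By comparison, $u\geq u^*$ for $x_1>0$. Suppose that $G(s)$ converges uniformly to a radial profile. By Lemma \ref{lem.repel}, the bounded function $I(s)=\int GH\psi_+\geq0$ satisfies $I'\geq\delta I$ for large $s$, so it vanishes for large $s$. Hence $u=u^*>0$ at some point $(\bar x,\bar t)$ with $\bar x_1>0$.

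Let $\Omega$ be the component of $\{u(\bar t)>0,\ x_1>0\}$ containing $\bar x$. The strong maximum principle applies near every point of $\{x_1>0\}$ where $u=u^*>0$, and it gives $u=u^*$ on $\Omega\times\{\bar t\}$. By \eqref{BC}, the times at which $u$ is positive at a given point form an interval, so the equality extends to $\Omega\times[0,\bar t]$. The hypothesis then forces $u_0=0$ on $\Omega\cup\Omega^*$.

The set $\Omega'=\{u(\bar t)>0\}\cap\overline{\Omega\cup\Omega^*}$ is open and closed in $\{u(\bar t)>0\}$. By \eqref{BC}, $u$ vanishes on the whole parabolic boundary of $\Omega'\times(0,\bar t]$. The maximum principle gives $u(\bar x,\bar t)=0$, a contradiction.
\end{proof}

\section{Blow up profiles for $\sigma$ large}\label{sec.large}

Where it is positive, the pressure $P$ of $G$ satisfies
\begin{equation}\label{eqP}
P_s=\mathcal Q(P):=\beta^2\big(\mu P\Delta P+|\nabla P|^2\big)+\beta y\cdot\nabla P+(\mu|y|^\sigma-1-2\beta)P.
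\end{equation}

\begin{proof}[Proof of Theorem \ref{th.large} (a)]
\textbf{Step 1. The pressure is small behind the front.} Let \eqref{unif} hold for $s\geq s_0$, and let $0<\kappa\leq1/(8N\mu+16)$. On the ball $\sigma|y-y_0|\leq\sqrt{C_0/\kappa}$, consider
$$
\overline P=16\kappa+\kappa\sigma^2|y-y_0|^2+C_0e^{-(s-s_0)/4},
$$
which dominates $P$ on the parabolic boundary. Let $L$ be large in terms of $m$, $N$ and $\kappa$, let $\sigma\geq2L$, and let $|y_0|\leq r_0:=1-L/\sigma$. Then $|y|\leq1$ and $\mu|y|^\sigma\leq1/4$ on the ball.

The quadratic part of $\mathcal Q(\overline P)$ is at most $\overline P/4$, and so is the drift term. Thus $\mathcal Q(\overline P)\leq-\overline P/4\leq\overline P_s$, and $P\leq\overline P$. Evaluating at $y_0$, we find $s_*$ such that
$$
P\leq\e:=17\kappa\qquad\text{for }|y|\leq r_0,\quad s\geq s_*.
$$

\step{Step 2. A locally bounded barrier.} Let $t_*$ correspond to $s_*$. After rescaling $u$, we may assume that $T-t_*=1$. Set $\xi=|x|/r_0$, $W=1+\xi^{\sigma+2}$ and $l=\sigma/(\sigma+2)$. In the region $\{t\geq t_*,\ (T-t)\xi^\sigma\leq1\}$, define
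$$
\overline v=\e\beta^2W\big(3-(T-t)W^l\big).
$$
There $(T-t)W^l\leq2$, so $\e\beta^2W\leq\overline v\leq3\e\beta^2W$. Since $v=\beta^2(T-t)^{-1-2\beta}P$, Step 1 gives $v\leq\overline v$ on the parabolic boundary.

As $r_0\geq1/2$, we have $|\nabla W|^2+W\Delta W\leq C\sigma^2W^{1+l}$, with $C$ independent of $L$. Also $|x|^\sigma\leq e^{-L}W^l$, and $\overline v$ is a concave function of $W$. Therefore
$$
\mu\overline v\Delta\overline v+|\nabla\overline v|^2+\mu|x|^\sigma\overline v\leq(C\e+3\mu e^{-L})\,\e\beta^2W^{1+l}\leq\overline v_t,
$$
provided we fix first $\kappa$ small and then $L$ large. So $v\leq\overline v$ in the region. Outside it, \eqref{unif} gives $v\leq C_0\beta^2\xi^{\sigma+2}$. Since $r_0^{-\sigma-2}\leq4e^{2L}$, undoing the rescaling yields
$$
v(x,t)\leq C\beta^2\big((T-t_*)^{-1-2\beta}+|x|^{\sigma+2}\big),\qquad t_*\leq t<T.
$$
As $u$ is bounded on $[0,t_*]$, the proof is complete.
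\end{proof}

For a self-similar solution we may let $t_*\to-\infty$. Together with \eqref{unif}, this shows that for $\sigma$ large every profile satisfies
\begin{equation}\label{decay}
P\leq Ce^z,\qquad P=0\ \text{ for }z\geq\log C_0.
\end{equation}

Let now $N\geq2$. We regard axially monotone profiles as functions of $z=\sigma\log|y|$ and $\zeta=\sigma\vartheta$. On such functions,
$$
\beta^2\Delta=e^{-2\beta z}\big(\partial_z^2+\partial_\zeta^2+(N-2)\beta(\partial_z+\cot\vartheta\,\partial_\zeta)\big).
$$
We set $q(z)=\exp(z/2-\mu e^z)$.

\begin{lemma}[Smallness along a ray implies vanishing]\label{lem.ray}
There is $\e_0=\e_0(m,N)>0$ such that the following holds for $\sigma$ large. Let $P$ be the pressure of an axially monotone profile, and let $1\leq\zeta_0\leq\sigma\pi/2-1$. If $P(\cdot,\zeta_0)\leq\e_0q$, then $P=0$ for $\zeta\geq\zeta_0+1$.
\end{lemma}
\begin{proof}
Let $\delta$ be the supremum of $P/q-\e_0(\zeta_0+1-\zeta)_+^3$ over $\{\zeta\geq\zeta_0\}$. By monotonicity, $\delta\leq\e_0$. Suppose that $\delta>0$. By \eqref{decay} the supremum is attained, necessarily at a point where $P>0$ and $\zeta>\zeta_0$. At this point
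$$
\overline P=q(z)\,\chi(\zeta),\qquad\chi=\delta+\e_0(\zeta_0+1-\zeta)_+^3,
$$
touches $P$ from above, so $\mathcal Q(\overline P)\geq\mathcal Q(P)=0$.

On the other hand, the linear part of $\mathcal Q(\overline P)$ is at most $-\overline P/2$. We have $\chi+|\chi'|+|\chi''|\leq C\e_0$ and $\chi'^2\leq9\e_0\chi$, and $0\leq\beta\cot\vartheta\leq1$ wherever $\chi'\neq0$. For $z\leq\log C_0$ and $\sigma\geq4$, the quadratic part is thus at most $C\e_0e^{-2\beta z}q\overline P\leq C\e_0\overline P$. So $\mathcal Q(\overline P)<0$ if $\e_0$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.large} (b) and (c)]
If (b) fails, there are non-radial axially monotone profiles $G_n$, with exponents $\sigma_n\to\infty$, and numbers $\zeta_n^*\to\infty$ such that $G_n(\cdot,\zeta_n^*)\not\equiv0$. By monotonicity we may assume that $\zeta_n^*\leq\sigma_n\pi/2$.

\step{Step 1. A wide profile has a nearly flat part.} The functions $\zeta\mapsto\int G_n(z,\zeta)\,dz$ are nonincreasing, and uniformly bounded by \eqref{decay}. Divide $[1,\zeta_n^*-1]$ into about $\sqrt{\zeta_n^*}$ equal intervals. On one of them, with midpoint $\zeta_n\to\infty$, the oscillation of this function tends to zero. By the H\"older bound and monotonicity, along a subsequence,
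$$
G_n(z,\zeta_n+\zeta)\to f(z)\quad\text{locally uniformly in }\real^2,
$$
with a limit independent of $\zeta$. By Lemma \ref{lem.ray}, $P_n(z_n,\zeta_n)>\e_0q(z_n)$ for some $z_n$. These points are bounded by \eqref{decay}, so $f\not\equiv0$.

Let $\omega_n=(\cos(\beta_n\zeta_n),\sin(\beta_n\zeta_n),0,\dots,0)$. We introduce coordinates $X=(X_1,X')$ for $\sigma_n(y-\omega_n)$ in an orthonormal frame with first vector $\omega_n$. For bounded $X$ we have $z=X_1+o(1)$ and $\zeta=\zeta_n+O(1)$, so $G_n\to f(X_1)$ locally uniformly. The profile equation reads
\begin{equation}\label{eqX}
\Delta_XG_n^m+\partial_{X_1}G_n+\beta_nX\cdot\nabla_XG_n+(e^z-\alpha_n)G_n=0.
\end{equation}
Hence $f$ solves \eqref{ODE} with $\beta=0$. From \eqref{star} and \eqref{decay} it inherits the first two properties in \eqref{side} and the bound $f^\mu\leq Ce^z$. By \eqref{flux}, $(f^m)'$ tends to $\int(e^z-\gamma)f$ at $-\infty$. This limit is zero because $f$ is bounded, so all of \eqref{side} holds. Let $A$ and $\psi$ be given by Lemma \ref{lem.adj} with $\beta=0$.

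\step{Step 2. A nearly flat part is exactly radial.} Let $\mathcal R_n$ be the rotation of angle $\beta_n$ in the $(y_1,y_2)$ plane, and let $d_n=G_n-G_n\circ\mathcal R_n$. On a bounded set of $X$ and for large $n$, this rotation strictly increases $\vartheta$, so $d_n\geq0$. Both $G_n$ and $G_n\circ\mathcal R_n$ solve \eqref{eqX}, whence
$$
\Delta_X(A_nd_n)+\partial_{X_1}d_n+\beta_nX\cdot\nabla_Xd_n+(e^z-\alpha_n)d_n=0,
$$
where $A_n\geq0$ converges to $A(X_1)$ locally uniformly. Moreover, $d_n=0$ for $X_1\geq C$.

Let $\chi=(1-|X'|^2/L^2)_+^3$, which satisfies $\Delta\chi\geq-CL^{-2}\chi$ and $X'\cdot\nabla\chi\leq0$. Testing the equation with $\psi_+(X_1)\chi(X')$, as in Lemma \ref{lem.repel}, we obtain
$$
0\geq\int_{\{\psi>0\}}d_n\,\chi\,\big(\mathcal L\psi-CL^{-2}A\psi-o(1)\big),
$$
where $o(1)\to0$ as $n\to\infty$ for fixed $L$. Only a compact range of $X_1$ contributes. If we take first $L$ and then $n$ large, the last factor is positive on that range. So $d_n=0$ wherever $\psi_+\chi>0$. This set contains an open set, just to the left of $X_1=\eta$, on which $G_n>0$.

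By monotonicity, $G_n$ is then independent of $\vartheta$ on an open subset of $\{G_n>0\}\setminus\{0\}$. The latter set is connected, by axial monotonicity and \eqref{star}. On it $G_n$ is real analytic, being a classical solution to an analytic elliptic equation. Hence its angular derivatives vanish on the whole set. On each sphere, $G_n$ is thus continuous and locally constant where positive, and therefore constant. So $G_n$ is radial, contrary to our assumption. This proves (b).

\step{Step 3. Superposition.} Let $F$ be given by Theorem \ref{th.break} (a), and let $F_j$ be its rotated copy with axis $\omega_j$. By (b), the sets $\{F_j>0\}$ are pairwise disjoint, so $(\sum F_j)^m=\sum F_j^m$. Adding the equations of the $F_j$ shows that $\sum F_j$ is a profile, which proves (c).
\end{proof}

\section*{Extensions and open problems}

\noindent\textbf{1. The onset of symmetry breaking.} By Theorems \ref{th.small} and \ref{th.break}, the infimum of the exponents $\sigma$ admitting a non-radial profile lies in $(0,1]$. We have not determined it. The inequality in \eqref{key} is strict even for $k=\sigma$, and we expect the infimum to be smaller than one and to depend on $m$. A formal computation in the Hele-Shaw limit $m\to\infty$ gives the growth rate $1-k/\sigma$ for perturbations of the ball by spherical harmonics of degree $k$. This suggests that the condition $\sigma\geq1$ cannot be improved uniformly in $m$.

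\medskip

\noindent\textbf{2. Convergence after symmetry is lost.} For every $\sigma$, the orbits of \eqref{eqw} coming from solutions to \eqref{eq1} are precompact, by Section \ref{sec.rate}. We have proved their convergence only for small $\sigma$. In particular, for $N\geq2$ we do not know whether \eqref{eqw} has rotating or time-periodic solutions. It would also be interesting to decide whether the profile in Theorem \ref{th.break} (a) is unique, and whether, up to a rotation, it describes the blow up of generic solutions for $\sigma\geq1$.

\end{document}
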